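# The mean Euler characteristic of excursion sets: sharp regularity and moment thresholds in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lachièze-Rey expressed the mean Euler characteristic of a planar excursion set through three-point marginals, for $C^{1,1}$ fields whose Lipschitz constants have a moment of order $p>6$. We prove a $(d+1)$-point formula in every dimension $d\ge2$. It holds for $C^{1,\alpha}$ fields when
$$\alpha>\frac{d-1}{d+1},\qquad p>\frac{d(d+1)}{(d+1)\alpha-(d-1)}.$$
In the original setting this means $p>3$. We also prove that all Betti numbers of the discretised set converge in $L^1$, with a rate. Both thresholds, the rate and the number $d+1$ are optimal. For differentiable Matérn fields of smoothness $\nu$, the mean number of components is finite exactly when $\nu>2d/(d+1)$, and the Adler–Taylor formula holds throughout this range.

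## 1. Introduction

Let $d\ge2$, $W=\prod_{i=1}^d[0,a_i]$ with $a_i>0$, and $\lambda\in\mathbb R$. Let $f$ be a random field with $C^1$ paths, defined on a complete probability space, and put
$$F=\{x\in W:f(x)\ge\lambda\}.$$

### 1.1 Known results

Suppose that $(f(x),\nabla f(x))$ has a density bounded uniformly in $x$, and that $\mathrm{Lip}(f)$ and $\mathrm{Lip}(\nabla f)$ have finite $p$-th moments. For $d=2$ and $p>6$, Lachièze-Rey [9, Theorem 1] proved that $F$ and its complement have integrable numbers of components, and that
$$\mathbb E\chi(F)=\lim_{\varepsilon\to0}\sum_{x\in\varepsilon\mathbb Z^2}\Big[\mathbb P(x\in F;\ x+\varepsilon e_1,x+\varepsilon e_2\notin F)-\mathbb P(x\notin F;\ x-\varepsilon e_1,x-\varepsilon e_2\in F)\Big].\tag{1}$$
In dimension $d$ he proved that the number of components is integrable when $p>d(d+1)$. He left the extension of (1) to higher dimensions open, and suggested that $C^{1,1}$ is the minimal regularity for this approach. His paper also treats finite unions of rectangles. We work with boxes, as in his Theorem 1.

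I know of no later improvement of these hypotheses. The closest results are the following.

- Adler and Taylor [1] compute $\mathbb E\chi(F)$ for $C^2$ Gaussian fields. Rataj [13] treats stationary $C^{1,1}$ Gaussian fields in every dimension.
- Lachièze-Rey [10] and Biermé and Desolneux [4] treat smooth planar fields after integration over the level.
- Nazarov and Sodin [12] bound the mean number of nodal components of stationary Gaussian fields with a finite fourth spectral moment. Wigman [15] treats the Betti numbers for smooth Gaussian fields.
- Mischaikow and Wanner [11] bound the probability that a discretisation has the wrong homology, for $d\le2$.
- Bagnara, Boutros, De Lellis and Mayboroda [2] prove a Morse–Sard theorem for random $C^{1,\alpha}$ maps, with critical exponent $1/3$ in the plane.

One step below, the almost sure regularity of the level $\lambda$, is of the same kind as [2], and I do not claim it as new. Regularity alone does not bound the expected topology, as the example in Theorem 2(a) shows.

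### 1.2 New results

We write $|\cdot|$ for the maximum norm and $[d]=\{1,\dots,d\}$. Put
$$\omega(x,r)=\sup\{|\nabla f(y)-\nabla f(x)|:y\in W,\ |y-x|\le r\}.$$
Let $0<\alpha\le1$ and $0<p<\infty$.

**Hypothesis $H(\alpha,p)$.** There is $\kappa<\infty$ such that, for all $x\in W$ and $r>0$, the vector $(f(x),\nabla f(x))$ has a density bounded by $\kappa$, and
$$\mathbb E|\nabla f(x)|^p\le\kappa,\qquad \mathbb E\,\omega(x,r)^p\le\kappa r^{\alpha p}.$$

The last bound holds if the $\alpha$-Hölder constant of $\nabla f$ has a finite $p$-th moment. Define
$$\beta=1+(d+1)\alpha,\qquad \theta=\frac{\beta p}{p+d+1}-d.$$
Then $\theta>0$ if and only if $(\beta-d)p>d(d+1)$, which is the condition in the abstract.

A *chain* is a sequence $\emptyset=S_0\subsetneq\dots\subsetneq S_m\subseteq[d]$, where $0\le m\le d$. Put $e_S=\sum_{i\in S}e_i$. The *Kuhn triangulation* of the lattice $z+\varepsilon\mathbb Z^d$ has one simplex $\{x+\varepsilon e_{S_0},\dots,x+\varepsilon e_{S_m}\}$ for each lattice point $x$ and each chain.

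Let $K_{\varepsilon,z}$ consist of the simplices whose vertices all lie in $F$. Define $K_n$ in the same way from the Kuhn triangulation of $[0,n]^d$, scaled coordinatewise onto $W$. Let $b=(b_0,\dots,b_d)$ be the vector of Betti numbers over a fixed field, and let $\|b\|$ be its $\ell^1$ norm.

**Theorem 1.** Assume $H(\alpha,p)$ with $\theta>0$.

(a) Almost surely $F$ has the homotopy type of a finite complex, and $\mathbb E\|b(F)\|<\infty$.

(b) $\mathbb E\|b(K_n)-b(F)\|\le Cn^{-\theta}$, where $C$ depends only on $W,\alpha,p,\kappa$.

(c) $\sup_z\mathbb E\|b(K_{\varepsilon,z})-b(F)\|\to0$ as $\varepsilon\to0$. Consequently,
$$\mathbb E\chi(F)=\lim_{\varepsilon\to0}\sum_{x\in\varepsilon\mathbb Z^d}\Delta_\varepsilon(x)=\lim_{\varepsilon\to0}\varepsilon^{-d}\int_{\mathbb R^d}\Delta_\varepsilon(x)\,dx,\tag{2}$$
where
$$\Delta_\varepsilon(x)=\sum_{\text{chains}}(-1)^m\,\mathbb P(x+\varepsilon e_{S_l}\in F\text{ for }0\le l\le m).$$

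(d) If $f$ is stationary, then for each $I\subseteq[d]$ the limit
$$\bar\chi_I=\lim_{\varepsilon\to0}\varepsilon^{-|I|}\sum_{\text{chains with }S_m\subseteq I}(-1)^m\,\mathbb P(f(\varepsilon e_{S_l})\ge\lambda\text{ for }0\le l\le m)$$
exists, and $\mathbb E\chi(F)=\sum_I\bar\chi_I\prod_{i\in I}a_i$.

For $d=2$, reflecting one coordinate turns (2) into (1). Indeed, let $u_{jk}=\mathbf 1_F(x+\varepsilon(j,k))$. The complex built from the reflected triangulation has Euler characteristic
$$\sum_x\big[u_{00}(1-u_{10})(1-u_{01})-(1-u_{11})u_{10}u_{01}\big].$$
Also, by Alexander duality, $b_{d-1}(F)$ counts the bounded components of $\mathbb R^d\setminus F$. Thus Theorem 1 contains [9, Theorem 1], with $p>3$ in place of $p>6$.

**Theorem 2 (optimality).**

(a) *Thresholds.* There is a stationary field with $C^\infty$ paths that satisfies $H(\alpha,p)$ for every pair $(\alpha,p)$ with $\theta\le0$, and for which $\mathbb Eb_0(F)=\mathbb E\chi(F)=+\infty$. Its gradient is bounded by a constant. For each such pair, the global $\alpha$-Hölder constant of its gradient has a finite $p$-th moment.

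(b) *Rate.* Let $\theta>0$ and $W=[0,1]^d$. For each $n\ge2$ there is a stationary field satisfying $H(\alpha,p)$, with $\kappa$ independent of $n$, such that $\mathbb E\chi(F)-\mathbb E\chi(K_n)\ge\frac12n^{-\theta}$.

(c) *Number of points.* There are two smooth stationary fields, satisfying $H(1,p)$ for all $p$, that have the same $d$-point marginals and different values of $\mathbb E\chi(F)$.

The regularity threshold is also sharp among Gaussian fields. Put $\nu_d=2d/(d+1)$.

**Theorem 3.** Let $f$ be a centred stationary Gaussian field with unit variance and spectral measure $\rho$.

(a) Suppose that $\int|\xi|^{2s}\rho(d\xi)<\infty$ for some $s>\nu_d$, and that $\Lambda=\operatorname{Cov}\nabla f(0)$ is invertible. Then Theorem 1 applies, and
$$\mathbb E\chi(F)=\mathbb P(f(0)\ge\lambda)+e^{-\lambda^2/2}\sum_{\emptyset\ne I\subseteq[d]}\frac{\sqrt{\det\Lambda_I}\,\prod_{i\in I}a_i}{(2\pi)^{(|I|+1)/2}}\,\mathrm{He}_{|I|-1}(\lambda).\tag{3}$$
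Here $\Lambda_I$ is the principal submatrix indexed by $I$, and $\mathrm{He}_k$ is the probabilists' Hermite polynomial.

(b) Suppose that $\rho$ has a density bounded above and below by positive multiples of $(1+|\xi|)^{-d-2\nu}$, where $\nu>1$. Let $N$ be the number of connected components of $F$. For every $\lambda$,
$$\mathbb EN<\infty\iff\nu>\nu_d.$$
If $\nu<\nu_d$, then $\mathbb P(N=\infty)>0$.

For example, the Matérn covariance $(1+\|x\|_2)e^{-\|x\|_2}$ has $\nu=3/2$ and an infinite fourth spectral moment. In the plane, (3) holds for this field. In dimension three, its mean number of components is infinite.

The proof of Theorem 1 compares each grid with its dyadic refinement, changing one vertex at a time. Only nearly critical vertices can change the homotopy type. Their expected number at scale $r$ is $O(r^\theta)$, which is summable over dyadic scales.

## 2. Deterministic lemmas

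In Sections 2 and 3 we take $\lambda=0$, by subtracting a constant from $f$.

Let $B=\prod[l_i,u_i]\subseteq W$ be a box with nonempty interior. For $x\in B$ put $I(x)=\{i:l_i<x_i<u_i\}$. Call $x$ *singular* if $f(x)=0$ and $\partial_if(x)=0$ for all $i\in I(x)$.

A *grid* $\mathcal G$ of $B$ divides the $i$-th side into equal steps of length $h_i$. Its *mesh* is $\max h_i$. In the coordinates $y_i=(x_i-l_i)/h_i$, its Kuhn triangulation is cut out by the hyperplanes $y_i\in\mathbb Z$ and $y_i-y_j\in\mathbb Z$. Let $\mathcal G'$ be the grid with all steps halved. We use three elementary facts:

- The triangulation of $\mathcal G'$ refines that of $\mathcal G$.
- Every new vertex of $\mathcal G'$ is the midpoint of an edge of $\mathcal G$.
- Every $d$-simplex has an edge parallel to each coordinate axis.

Let $g$ be the piecewise linear interpolant of $f$ on $\mathcal G$. The third fact and the mean value theorem give:
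$$\text{on each $d$-simplex, $\partial_ig$ equals $\partial_if(y)$ for some point $y$ of that simplex.}\tag{4}$$

For any function $g$, let $K_{\mathcal G}(g)$ be the subcomplex spanned by the vertices where $g\ge0$. If $g$ is affine on each simplex, then
$$\{g\ge0\}\text{ deformation retracts onto }K_{\mathcal G}(g).\tag{5}$$
To see this, shrink the barycentric coordinates of the other vertices to zero and renormalise. The same argument works in any finite complex, and with $>$ in place of $\ge$.

**Lemma 4.** If $B$ has no singular point, then $K_{\mathcal G}(f)$ is homotopy equivalent to $F\cap B$ for all grids of sufficiently small mesh.

*Proof.* Consider vector fields $V_i(x)=(x_i-l_i)(u_i-x_i)w_i(x)$. For $w=\nabla f$ we have $V\cdot\nabla f>0$ on $\{f=0\}$. By compactness and uniform approximation, we can choose a smooth $w$ and $\delta>0$ such that
$$V\cdot\nabla f\ge2\delta\quad\text{on }\{|f|\le3\delta\}.$$
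The flow $\Phi_t$ of $V$ preserves $B$.

Let $g$ be the interpolant of $f$. By (4), both $\sup|g-f|$ and $\mathrm{Lip}(g-f)$ tend to zero with the mesh. So for small mesh, $|g-f|\le\delta$, and $t\mapsto(g-f)(\Phi_tx)$ is $\delta$-Lipschitz for every $x$.

Both $\{f\ge0\}$ and $\{g\ge0\}$ contain $\{f\ge2\delta\}$ and lie in $\{f\ge-\delta\}$. From a point of $\{f\ge-\delta\}$, the flow reaches $\{f\ge2\delta\}$ in a bounded time that depends continuously on the point. Until then, both $f$ and $g$ increase. Hence both sets deformation retract onto $\{f\ge2\delta\}$. Now apply (5). ∎

The next lemma uses the link argument of piecewise linear Morse theory, as in [3]. Let $g_0,g_1$ be affine on the simplices of $\mathcal G$. A vertex $v$ *flips* if exactly one of $g_0(v),g_1(v)$ is nonnegative. It is *monotone* if there are $i\in I(v)$ and $\sigma\in\{-1,1\}$ such that $\sigma\partial_ig_0>0$ and $\sigma\partial_ig_1>0$ on every $d$-simplex containing $v$.

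**Lemma 5.** There is a constant $C_d$ such that
$$\|b(K_{\mathcal G}(g_0))-b(K_{\mathcal G}(g_1))\|\le C_d\,\#\{v:v\text{ flips and is not monotone}\}.$$

*Proof.* Add small generic positive numbers to the vertex values of $g_0$ and $g_1$. This preserves both complexes and keeps monotone vertices monotone. Put $g_t=(1-t)g_0+tg_1$. Now $g_t(v)$ vanishes only for flipping vertices, once for each, at distinct times in $(0,1)$.

Suppose $g_t(v)=0$. Let $L$ be the subcomplex of the link of $v$ spanned by the vertices where $g_t>0$. As time crosses $t$, the complex gains or loses the cone $v*L$, attached along $L$. This involves at most $C_d$ simplices. Adding one simplex changes exactly one Betti number, by one. So $b$ changes by at most $C_d$.

It remains to show that $L$ is contractible when $v$ is monotone, since attaching the cone then preserves the homotopy type. Translate $v$ to the origin. Since $i\in I(v)$, the tangent cone of $B$ at $v$ has the form $\mathcal C'\times\mathbb Re_i$, with $\mathcal C'$ convex. Extend $g_t$ from the star of $v$ to a positively homogeneous function $h$ on this cone.

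For each $y\in\mathcal C'$, the function $s\mapsto h(y+s\sigma e_i)$ is piecewise linear, with slopes bounded below by a positive constant independent of $y$. Therefore
$$(y,s)\mapsto(y,h(y+s\sigma e_i))$$
is a homeomorphism of $\mathcal C'\times\mathbb R$. It follows that $\{h>0\}\cong\mathcal C'\times(0,\infty)$ is contractible.

By homogeneity, $\{h>0\}$ is also homeomorphic to the product of $(0,\infty)$ with the part of the link where $g_t>0$. That part deformation retracts onto $L$ by the strict form of (5). So $L$ is contractible. ∎

Let $\mathcal G$ have mesh $r$. Call a vertex $v$ of $\mathcal G'$ *bad* if $I(v)\neq\emptyset$ and
$$|f(v)|\le2dr\,\omega(v,r),\qquad|\partial_if(v)|\le\omega(v,r)\quad\text{for all }i\in I(v).\tag{6}$$
Let $M(\mathcal G)$ be the number of bad vertices.

**Lemma 6.** We have
$$\|b(K_{\mathcal G}(f))-b(K_{\mathcal G'}(f))\|\le C_dM(\mathcal G).$$
If $B$ has a singular point that is not a corner, then $M(\mathcal G)\ge1$.

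*Proof.* Let $g_0$ and $g_1$ interpolate $f$ on $\mathcal G$ and $\mathcal G'$ respectively. Both are affine on the simplices of $\mathcal G'$. By (5),
$$K_{\mathcal G'}(g_0)\simeq\{g_0\ge0\}\simeq K_{\mathcal G}(f).$$
By Lemma 5, it suffices to show that a vertex $v$ of $\mathcal G'$ that flips and is not monotone is bad.

Since $v$ flips, it is not a vertex of $\mathcal G$. So it is not a corner, and it is the midpoint of an edge $[v-u,v+u]$ of $\mathcal G$. The linear terms of $f$ at $v$ cancel, giving
$$|f(v)|\le|g_0(v)-g_1(v)|=\Big|\frac{f(v+u)+f(v-u)}2-f(v)\Big|\le dr\,\omega(v,r).$$

Each fine $d$-simplex containing $v$ lies in a coarse one, all of whose points are within distance $r$ of $v$. By (4), both $\partial_ig_0$ and $\partial_ig_1$ differ there from $\partial_if(v)$ by at most $\omega(v,r)$. Since $v$ is not monotone, $|\partial_if(v)|\le\omega(v,r)$ for all $i\in I(v)$. Thus $v$ is bad.

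Now let $y$ be singular and not a corner. Choose a vertex $v$ of $\mathcal G'$ in the same open face of $B$, with $|v-y|\le r$. For $i\in I(v)$ we have $|\partial_if(v)|\le\omega(v,r)$, and hence $|\partial_if|\le2\omega(v,r)$ on $[y,v]$. Integrating from $y$ to $v$ gives (6). ∎

## 3. Proof of Theorem 1

Constants in this section depend only on $W,\alpha,p,\kappa$. Call a grid of a box $B\subseteq W$ *balanced* if
$$\frac{\min h_i}{\max h_i}\ge\frac{\min a_i}{2\max a_i}.$$

**Lemma 7.** Every balanced grid of mesh $r$ satisfies $\mathbb EM(\mathcal G)\le Cr^\theta$.

*Proof.* Let $v$ be a vertex of $\mathcal G'$ with $|I(v)|=k\ge1$, and let $T>0$. Outside an event of probability at most $2\kappa T^{-p}$, we have $|\nabla f(v)|\le T$ and $\omega(v,r)\le Tr^\alpha$. If $v$ is also bad, then $(f(v),\nabla f(v))$ lies in a fixed box of volume
$$4dTr^{1+\alpha}\,(2Tr^\alpha)^k\,(2T)^{d-k}.$$
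With $\beta_k=1+(k+1)\alpha$, this gives
$$\mathbb P(v\text{ is bad})\le C\big(T^{-p}+T^{d+1}r^{\beta_k}\big).$$
Take $T=r^{-\beta_k/(p+d+1)}$. There are at most $Cr^{-k}$ such vertices, so
$$\mathbb EM(\mathcal G)\le C\sum_{k=1}^dr^{\beta_kp/(p+d+1)-k}.$$
The exponent decreases in $k$, because $\alpha p<p+d+1$, and it equals $\theta$ at $k=d$. Since $r\le\max a_i$, the lemma follows. ∎

**Parts (a) and (b).** Fix a box $B$ and a balanced grid $\mathcal G$ of mesh $r$. Let $\mathcal G_0=\mathcal G$ and $\mathcal G_{j+1}=\mathcal G_j'$. By Lemma 7,
$$\mathbb E\sum_{j\ge0}M(\mathcal G_j)\le Cr^\theta.$$
So almost surely $M(\mathcal G_j)=0$ for large $j$. Also, $f$ is almost surely nonzero at the corners of $B$. By Lemma 6, $B$ almost surely has no singular point.

By Lemma 4, $K_{\mathcal G_j}(f)\simeq F\cap B$ for all large $j$. In particular $b(F\cap B)$ is finite and measurable. Summing the inequality of Lemma 6 over $j$ gives
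$$\mathbb E\|b(K_{\mathcal G}(f))-b(F\cap B)\|\le Cr^\theta,\tag{7}$$
uniformly in $B$. Taking $B=W$ proves (b). Since $K_1$ has a bounded number of simplices, (a) follows.

**Part (c).** Let $\varepsilon\le\min a_i/4$, and let $B$ be the convex hull of $W\cap(z+\varepsilon\mathbb Z^d)$. This is a box with sides at least $a_i/2$, and $K_{\varepsilon,z}$ comes from a balanced grid of $B$ of mesh $\varepsilon$. Let $K_n(B)$ come from the grid of $B$ with $n$ steps in each direction, which is also balanced.

Corresponding vertices of the $n$-step grids of $B$ and $W$ are within distance $\varepsilon$. So $K_n(B)$ and $K_n$ are isomorphic unless $f$ vanishes within distance $\varepsilon$ of a vertex of the $n$-step grid of $W$. Call the probability of that event $q_n(\varepsilon)$. It does not depend on $z$. It tends to $0$ with $\varepsilon$, because $f$ is continuous and almost surely nonzero at these vertices.

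Apply (7) to $K_{\varepsilon,z}$, $K_n(B)$ and $K_n$. The last two have at most $Cn^d$ simplices, so
$$\mathbb E\|b(K_{\varepsilon,z})-b(F)\|\le C\big(\varepsilon^\theta+n^{-\theta}+n^dq_n(\varepsilon)\big).$$
Let $\varepsilon\to0$ and then $n\to\infty$. This proves the first claim.

Counting simplices gives $\mathbb E\chi(K_{\varepsilon,z})=\sum_{x\in z+\varepsilon\mathbb Z^d}\Delta_\varepsilon(x)$. Taking $z=0$, or averaging over $z\in[0,\varepsilon)^d$, gives (2).

**Part (d).** Let $c_I(\varepsilon)$ be the expression whose limit defines $\bar\chi_I$. Use the window $\prod[0,a_i']$, where $a_i'\in\{a_i/2,a_i\}$, and put $n_i=\lfloor a_i'/\varepsilon\rfloor$. The number of simplices in this window belonging to a given chain with $S_m=S$ is
$$\prod_{i\in S}n_i\prod_{i\notin S}(n_i+1)=\sum_{I\supseteq S}\prod_{i\in I}n_i.$$
By stationarity, for this window,
$$\mathbb E\chi(K_{\varepsilon,0})=\sum_Ic_I(\varepsilon)\prod_{i\in I}(\varepsilon n_i).$$

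The $2^d$ windows give $2^d$ linear equations for the $c_I(\varepsilon)$. Their left sides converge by (c). Their matrix converges to the tensor product of the invertible matrices $\begin{pmatrix}1&a_i/2\\1&a_i\end{pmatrix}$. So each $c_I(\varepsilon)$ converges, and the equation for $W$ gives the formula. ∎

**Remark.** The density bound can be replaced by a small-ball condition of the type used in [9]. Suppose that $\mathbb P(f(x)=0)=0$ and
$$\mathbb P(|f(x)|\le t,\ |\partial_if(x)|\le t\text{ for }i\in I)\le\kappa t^{\gamma|I|}$$
for all $x$, $t>0$ and $I\ne\emptyset$. The probability in Lemma 7 is then at most $C(T^{-p}+(Tr^\alpha)^{\gamma k})$. So Theorem 1 holds whenever $p(\alpha\gamma-1)>\gamma d$, with $\theta$ replaced by $\min_{1\le k\le d}\big(\frac{\alpha\gamma kp}{p+\gamma k}-k\big)$.

## 4. Proof of Theorem 2

Let $Z$, $R_i$ and $U_i$ be independent and uniform on $[\frac14,\frac12]$, $[1,2]$ and $[0,1]$ respectively. Put
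$$G(x)=Z-\sum_{i=1}^dR_i\big(1-\cos2\pi(x_i+U_i)\big).$$
This field is stationary and $\mathbb Z^d$-periodic. It satisfies $G\le\frac12$, and each of its derivatives is bounded by a constant. We need three more properties.

**(G1)** *The vector $(G(x),\nabla G(x))$ has a bounded density.* The variables $\partial_iG(x)$ are independent. Each is one coordinate of a planar vector with a bounded density on an annulus, so each has a bounded density. Given all the $R_i$ and $U_i$, the density of $G(x)$ is at most $4$.

**(G2)** *There are constants with $0<c_0\le|(G(x),\nabla G(x))|\le C_0$.* If $\nabla G(x)=0$, every cosine equals $\pm1$, so $G(x)\ge\frac14$ or $G(x)\le-\frac32$. The bounds follow by compactness.

**(G3)** *The set $W\cap\{G(\cdot/r)\ge0\}$ is a finite disjoint union of at least $\prod\lfloor a_i/r\rfloor$ nonempty compact convex sets.* Indeed, $\{G\ge0\}$ lies in the cubes $|x+U-m|\le\frac16$, $m\in\mathbb Z^d$. On each cube $G$ is concave, and it is positive at the centre.

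### Part (a)

Fix $q\in(0,1)$ with $q^{1/3}<c_0/C_0$. For $j\ge1$ put
$$r_j=q^j,\qquad t_j=\big(r_j^{d-1}/j\big)^{1/(d+1)},\qquad\pi_j=c\,r_j^d/j=c\,r_jt_j^{d+1},$$
where $c$ makes $\sum\pi_j=1$. Choose $j$ with probability $\pi_j$, independently of $G$, and set
$$f(x)=\lambda+r_jt_jG(x/r_j).$$

Given $j$, the density of $(f(x)-\lambda,\nabla f(x))$ is at most $C/(r_jt_j^{d+1})\le C'/\pi_j$. By (G2), it is supported in
$$\Big\{(u,w):c_0\le\max\Big(\frac{|u|}{r_jt_j},\frac{|w|}{t_j}\Big)\le C_0\Big\}.$$
These sets are disjoint, since $r_{j+1}<r_j$ and $t_{j+1}/t_j\le q^{1/3}<c_0/C_0$. So the unconditional density is bounded.

The gradient is bounded by $C_0$. Its $\alpha$-Hölder constant is at most $Ct_jr_j^{-\alpha}$, and
$$\sum_j\pi_j(t_jr_j^{-\alpha})^p=c\sum_jj^{-1-p/(d+1)}\,r_j^{\,d-p(\beta-d)/(d+1)}.$$
If $\theta\le0$, the exponent of $r_j$ is nonnegative and the series converges.

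On the other hand, (G3) gives
$$\mathbb E\chi(F)=\mathbb Eb_0(F)\ge\sum_j\pi_j\prod_i\lfloor a_i/r_j\rfloor=\infty,$$
because the terms are asymptotic to a positive multiple of $1/j$.

### Part (b)

Put $r=1/n$, $T=r^{-\beta/(p+d+1)}$ and
$$\pi_*=T^{-p}=T^{d+1}r^\beta=r^{d+\theta}.$$
With probability $\pi_*$, independently of $G$, let $f=\lambda+Tr^{1+\alpha}G(\cdot/r)$. Otherwise let $f=\lambda-1+G$.

The first case contributes at most $C\pi_*/(T^{d+1}r^\beta)=C$ to the density bound, and at most $C\pi_*T^p=C$ to the moment bounds. So $H(\alpha,p)$ holds uniformly in $n$.

In the second case, $F$ and $K_n$ are empty. In the first case, $\chi(F)\ge n^d$ by (G3). Moreover $f$ is constant on the grid, by periodicity, so $\chi(K_n)\in\{0,1\}$. Hence
$$\mathbb E\chi(F)-\mathbb E\chi(K_n)\ge\pi_*(n^d-1)\ge\tfrac12n^{-\theta}.$$

### Part (c)

We work in the space of real symmetric $(d+1)\times(d+1)$ matrices. Let $\Omega$ be the cone of positive definite matrices. For $x\in\mathbb R^d$ let $\hat x$ be the column vector $(1,x)$, and put $q_X(x)=\hat x^{\mathsf T}X\hat x$.

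Choose a small ball $\mathcal U$ around $X_0=\operatorname{diag}(0,1,\dots,1)$. For $X\in\mathcal U$, the polynomial $q_X$ is strictly convex and $E_X=\{q_X\le0\}$ lies in $\{|x|\le\frac18\}$. The convex set $E_X$ is empty exactly when $X\in\Omega$.

Let $D$ be the constant-coefficient differential operator in $X$ defined by $De^{\operatorname{tr}XY}=\det(Y)e^{\operatorname{tr}XY}$. We use a classical identity for Riesz distributions (see [6, Chapter VII]), whose short proof we recall. For $Y\in\Omega$, the substitution $X\mapsto Y^{-1/2}XY^{-1/2}$ gives
$$\int_\Omega e^{-\operatorname{tr}XY}dX=c_1(\det Y)^{-(d+2)/2},\qquad c_1>0.$$
So the distribution $D\mathbf 1_\Omega$ has Laplace transform $c_1(\det Y)^{-d/2}$.

Let $\mu$ be the image of Lebesgue measure on $(d+1)\times d$ matrices under $A\mapsto AA^{\mathsf T}$. A Gaussian integral shows that its Laplace transform is $c_2(\det Y)^{-d/2}$, with $c_2>0$. Both distributions are tempered and supported in $\overline\Omega$. By uniqueness of Laplace transforms,
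$$D\mathbf 1_\Omega=(c_1/c_2)\mu.$$

The matrix $X_0$ lies in the support of $\mu$. Hence some $\psi\in C_c^\infty(\mathcal U)$ satisfies $\int_\Omega D\psi\ne0$. For small $\eta>0$, the functions $\operatorname{vol}(\mathcal U)^{-1}\pm\eta D\psi$ are probability densities on $\mathcal U$. Let $X_\pm$ have these densities. Then
$$\mathbb P(X_+\in\Omega)\ne\mathbb P(X_-\in\Omega).\tag{8}$$

The Fourier transform of $D\psi$ vanishes on singular matrices, and in particular on every $\sum_{l=1}^dt_l\hat x_l\hat x_l^{\mathsf T}$. So the vectors $(q_{X_\pm}(x_1),\dots,q_{X_\pm}(x_d))$ have the same characteristic function, for all $x_1,\dots,x_d$.

It remains to make the fields stationary. Choose smooth functions $\phi,\tilde\phi$ with values in $[0,1]$ such that:

- $\phi=1$ for $|x|\le\frac14$ and $\phi=0$ for $|x|\ge\frac13$;
- $\tilde\phi=0$ for $|x|\le\frac18$ and $\tilde\phi=1$ for $|x|\ge\frac15$.

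Take $G$ independent of $X_\pm$. On $[-\frac12,\frac12]^d$ define
$$h_\pm=-\phi\,q_{X_\pm}+\tilde\phi\,(G-1),$$
and extend periodically. These fields are smooth, each derivative is bounded by a constant, and $\{h_\pm\ge0\}=E_{X_\pm}+\mathbb Z^d$.

The vector $(h_\pm(x),\nabla h_\pm(x))$ has a uniformly bounded density. For $\frac14\le|x|\le\frac12$, condition on $X_\pm$ and use (G1). For $|x|<\frac14$, condition on $G$. The matrix $X_\pm$ has a bounded density with bounded support, and $(q_X(x),\nabla q_X(x))$ is an affine function of the first row of $X$ with determinant $2^d$.

Finally let $f_\pm(x)=\lambda+h_\pm(x/\tau+V)$, with $V$ independent and uniform on $[0,1]^d$. These fields are stationary and satisfy $H(1,p)$ for all $p$. Conditioning on $(G,V)$ shows that their $d$-point marginals agree. As $\tau\to0$, their excursion sets satisfy
$$\tau^d\,\mathbb E\chi(F_\pm)\to\operatorname{vol}(W)\,\mathbb P(X_\pm\notin\Omega).$$
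By (8), the two means differ for small $\tau$. ∎

## 5. Proof of Theorem 3

Suppose a centred stationary Gaussian field satisfies $\mathbb E|\nabla f(x)-\nabla f(y)|^2\le A|x-y|^{2\alpha}$, with derivatives taken in mean square. Then it has a $C^1$ version, and
$$\mathbb E\,\omega(x,r)^p\le C(d,\alpha,p,A)\,r^{\alpha p}\qquad\text{for all }p.\tag{9}$$
This is Kolmogorov's moment bound, applied on $[-1,1]^d$ to the Gaussian field $u\mapsto r^{-\alpha}(\nabla f(x+ru)-\nabla f(x))$.

### Part (a)

We may assume $s\le2$. Put $\alpha=s-1>(d-1)/(d+1)$. The bound $|e^{i\xi\cdot x}-1|\le C|\xi|^\alpha|x|^\alpha$ gives the increment condition, with $A=C\int|\xi|^{2s}d\rho$. The vector $(f(x),\nabla f(x))$ has the invertible covariance $\operatorname{diag}(1,\Lambda)$. So $H(\alpha,p)$ holds for all $p$, and we fix $p$ large enough that $\theta>0$.

By [1, Theorem 11.7.2], formula (3) holds for smooth centred stationary Gaussian fields of unit variance whose value, gradient and Hessian at a point are jointly nondegenerate. We approximate $f$ by such fields.

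Let $\varphi_j$ be a standard sequence of compactly supported mollifiers. Let $\zeta$ be an independent centred Gaussian field with covariance $e^{-\|x\|_2^2/2}$. Put
$$f_j=c_j(f*\varphi_j+\zeta/j),$$
where $c_j\to1$ normalises the variance. The spectral measure of $f_j$ has full support and finite moments of all orders. So (3) holds for the excursion set $F_j$ of $f_j$.

The spectral moments of order $2s$ are bounded in $j$, and $\operatorname{Cov}\nabla f_j(0)\to\Lambda$. So Theorem 1(b) holds for all $f_j$ with one constant. Also $f_j\to f$ pointwise almost surely, and $f\ne\lambda$ at all grid vertices almost surely. So for fixed $n$, the complex $K_n$ of $f_j$ eventually equals that of $f$. Therefore
$$\limsup_{j\to\infty}|\mathbb E\chi(F_j)-\mathbb E\chi(F)|\le Cn^{-\theta}.$$
Let $n\to\infty$. Since the right side of (3) is continuous in $\Lambda$, (3) holds for $f$.

### Part (b)

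If $\nu>\nu_d$, apply (a) with $s\in(\nu_d,\nu)$. Now assume $1<\nu\le\nu_d$. Put $\alpha=\nu-1\in(0,1)$, so that $\beta=\nu+d\alpha\le d$. We have
$$\mathbb E|\nabla f(x)-\nabla f(0)|^2\le C\int\min(1,|\xi|^2|x|^2)\,|\xi|^{2-d-2\nu}d\xi=C'|x|^{2\alpha},$$
so (9) holds.

Let $\mathcal H$ be the Cameron–Martin space of $f$. We use three standard Gaussian facts. Here $E$ is a closed symmetric convex set of paths and $\ell$ is a continuous linear functional.

1. The Khatri–Šidák inequality [8, 14]: $\mathbb P(f\in E,|\ell(f)|\le t)\ge\mathbb P(f\in E)\,\mathbb P(|\ell(f)|\le t)$.
2. The shift inequality [5]: $\mathbb P(f-h\in E)\ge e^{-\|h\|_{\mathcal H}^2/2}\,\mathbb P(f\in E)$ for $h\in\mathcal H$.
3. The bound $|\ell(h)|^2\le\|h\|_{\mathcal H}^2\operatorname{Var}\ell(f)$ for $h\in\mathcal H$.

The lower bound on the spectral density gives $\|h\|_{\mathcal H}^2\le C\int|\hat h|^2(1+|\xi|)^{d+2\nu}d\xi$. By scaling, for $\phi\in C_c^\infty$ and $0<r\le1$,
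$$\big\|r^\nu\phi((\cdot-x)/r)\big\|_{\mathcal H}\le C_\phi.\tag{10}$$

**First moment.** We use a small-scale version of the barrier method of Nazarov and Sodin [7]. Let $r\le1$ and suppose that $Q(x,r)=\{y:|y-x|\le r\}$ lies in $W$. By (9), there is a constant $A_0$ with $\mathbb P(\omega(x,r)\le A_0r^\alpha)\ge\frac12$. Let $E_{x,r}$ be the set of paths satisfying
$$\omega(x,r)\le A_0r^\alpha,\qquad|f(x)|\le r^\nu,\qquad|\nabla f(x)|\le r^\alpha.$$
Applying Fact 1 a total of $d+1$ times gives $\mathbb P(f\in E_{x,r})\ge cr^\beta$. Every path in $E_{x,r}$ is bounded in absolute value by $A_1r^\nu$ on $Q(x,r)$, where $A_1=1+d(1+A_0)$.

Fix $\psi,\phi\in C_c^\infty$ with $\psi=1$ on $W$, $\phi=1$ on $Q(0,\frac12)$, and $\phi=-1$ on $\partial Q(0,1)$. Put
$$h_{x,r}=\lambda\psi+2A_1r^\nu\phi((\cdot-x)/r),\qquad\mathcal A_{x,r}=\{f-h_{x,r}\in E_{x,r}\}.$$
By (10) and Fact 2, $\mathbb P(\mathcal A_{x,r})\ge cr^\beta$.

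On $\mathcal A_{x,r}$ we have $f>\lambda$ on $Q(x,r/2)$ and $f<\lambda$ on $\partial Q(x,r)$. So $F$ has a component inside $Q(x,r)$ whose diameter, in the maximum norm, lies in $[r,2r]$.

Let $Z_r$ count the points $x\in3r\mathbb Z^d$ with $Q(x,r)\subseteq W$ for which $\mathcal A_{x,r}$ occurs. For small $r$,
$$\mathbb EZ_r\ge cr^{\beta-d}.\tag{11}$$
Different cubes at one scale give different components, and so do different scales $r=4^{-j}$. Hence $N\ge\sum_jZ_{4^{-j}}$. Since $\beta\le d$, (11) gives $\mathbb EN=\infty$.

**Second moment.** Assume now $\nu<\nu_d$, so that $\beta<d$. Let $x\ne y$ and $\delta=\min(1,|x-y|)$. We claim that the conditional covariance of
$$\big(\delta^{-\nu}f(x),\ \delta^{-\alpha}\nabla f(x)\big)$$
given $(f(y),\nabla f(y))$ is at least a fixed positive multiple of the identity.

Let $(a,w)\in\mathbb R^{1+d}$ be a Euclidean unit vector. Consider
$$\ell(g)=a\delta^{-\nu}g(x)+\delta^{-\alpha}w\cdot\nabla g(x)+\ell_y(g),$$
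where $\ell_y(g)$ is any linear combination of $g(y)$ and the $\partial_ig(y)$. Fix a smooth $\phi_0$, supported in $Q(0,\frac12)$ and equal to $1$ near $0$. Define $h$ by
$$h(x+\delta u)=\delta^\nu(a+w\cdot u)\phi_0(u).$$
This function vanishes near $y$, so $\ell(h)=1$. By (10), $\|h\|_{\mathcal H}\le C$. Fact 3 gives $\operatorname{Var}\ell(f)\ge C^{-2}$, which proves the claim.

On $\mathcal A_{x,r}$ we have $|f(x)-\lambda|\le Cr^\nu$ and $|\nabla f(x)|\le r^\alpha$, and similarly at $y$. The claim therefore gives
$$\mathbb P(\mathcal A_{x,r}\cap\mathcal A_{y,r})\le Cr^\beta(r/\delta)^\beta.$$
Since $\beta<d$, the sum of $\delta^{-\beta}$ over pairs of distinct points of $W\cap3r\mathbb Z^d$ is at most $Cr^{-2d}$. Together with (11), this gives, for small $r$,
$$\mathbb EZ_r^2\le\mathbb EZ_r+Cr^{2\beta-2d}\le C'(\mathbb EZ_r)^2.$$

By the Paley–Zygmund inequality, $\mathbb P(N\ge\frac12\mathbb EZ_r)\ge1/(4C')$. As $r\to0$ we have $\mathbb EZ_r\to\infty$, so $\mathbb P(N=\infty)\ge1/(4C')>0$. ∎

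## References

1. R. J. Adler and J. E. Taylor, *Random Fields and Geometry*, Springer, 2007.
2. M. Bagnara, D. W. Boutros, C. De Lellis and S. Mayboroda, Regularity thresholds for anomalous dissipation and related phenomena in passive scalars, arXiv:2603.11466 (2026).
3. M. Bestvina and N. Brady, Morse theory and finiteness properties of groups, *Invent. Math.* 129 (1997).
4. H. Biermé and A. Desolneux, The effect of discretization on the mean geometry of a 2D random field, *Ann. H. Lebesgue* 4 (2021).
5. V. I. Bogachev, *Gaussian Measures*, American Mathematical Society, 1998.
6. J. Faraut and A. Korányi, *Analysis on Symmetric Cones*, Oxford University Press, 1994.
7. F. Nazarov and M. Sodin, On the number of nodal domains of random spherical harmonics, *Amer. J. Math.* 131 (2009).
8. C. G. Khatri, On certain inequalities for normal distributions and their applications to simultaneous confidence bounds, *Ann. Math. Statist.* 38 (1967).
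9. R. Lachièze-Rey, Bicovariograms and Euler characteristic of random fields excursions, arXiv:1510.00502.
10. R. Lachièze-Rey, Two-dimensional Kac–Rice formula. Application to shot noise processes excursions, arXiv:1607.05467.
11. K. Mischaikow and T. Wanner, Probabilistic validation of homology computations for nodal domains, *Ann. Appl. Probab.* 17 (2007).
12. F. Nazarov and M. Sodin, Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions, arXiv:1507.02017.
13. J. Rataj, Mean Euler characteristic of stationary random closed sets, arXiv:2004.14642.
14. Z. Šidák, Rectangular confidence regions for the means of multivariate normal distributions, *J. Amer. Statist. Assoc.* 62 (1967).
15. I. Wigman, On the expected Betti numbers of the nodal set of random fields, arXiv:1903.00538.
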